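\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}

\begin{document}

\title{\bf Edge switchings, tight cuts and the fractional form of the cycle conjectures of Haj\'os and Bondy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
A fractional cycle decomposition of a graph gives nonnegative weights to its cycles so that the cycles through each edge have total weight exactly $1$. Its size is the sum of all the weights. Haj\'os' conjecture on Eulerian graphs and Bondy's small cycle double cover conjecture have the same fractional relaxation, namely that size $\frac{n-1}{2}$ suffices for an $n$-vertex graph. We settle this relaxation, and also the covering relaxation of Bondy's conjecture, by proving the following:\\
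(i) Every bridgeless graph on $n$ vertices has a family of at most $n-1$ cycles that covers each edge at least twice.\\
(ii) Every vector in the cone generated by the cycles of a multigraph is a nonnegative combination of cycles whose coefficients sum to at most half the weight of a maximum spanning tree, where the weights of parallel edges are added.\\
(iii) Every bridgeless graph on $n$ vertices has a fractional cycle decomposition of size at most $\frac{n-1}{2}$.

All three bounds are sharp. As consequences, we extend the Bondy--Fan theorem on heavy cycles to weights of arbitrary sign, we determine the extremal graphs in (iii), and we show that for every bridgeless graph $G$ on $n$ vertices and every $k\geq k_0(G)$, some family of at most $k(n-1)$ cycles covers each edge exactly $2k$ times. Bondy's conjecture, which remains open, is the case $k=1$.
\end{minipage}
\end{center}

\section{Introduction}\label{sec:intro}
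This paper concerns the number of cycles needed to cover all edges of an $n$-vertex graph equally often. Conjectures of Haj\'os and of Bondy predict that $\frac{n-1}{2}$ cycles suffice for each time the edge set is covered. Our aim is to prove this bound when the number of times is not fixed in advance. We first recall the earlier work on decompositions, on coverings and on weighted graphs.

\subsection{Cycle decompositions and cycle double covers}
A graph is \emph{Eulerian} if all its degrees are even. A \emph{cycle $t$-cover} is a family of cycles, with repetitions allowed, that contains every edge exactly $t$ times. For $t=1$ it is a cycle decomposition, and for $t=2$ it is a cycle double cover.

\begin{conj}[Haj\'os, see \cite{L68}]\label{conj:H}
Every Eulerian graph on $n$ vertices can be decomposed into at most $\lfloor\frac{n-1}{2}\rfloor$ cycles.
\end{conj}

\begin{conj}[Bondy \cite{B90}]\label{conj:B}
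Every bridgeless graph on $n$ vertices has a cycle double cover with at most $n-1$ cycles.
\end{conj}

Towards Conjecture~\ref{conj:H}, Conlon, Fox and Sudakov \cite{CFS14} obtained the bound $O(n\log\log n)$, and Buci\'c and Montgomery \cite{BM24} obtained $O(n\log^{*}n)$. A recent preprint of OpenAI \cite{O26} gives $O(n)$, as had been conjectured by Erd\H{o}s and Gallai. For graphs of linear minimum degree, Gir\~ao, Granet, K\"uhn and Osthus \cite{GGKO21} proved the bound $\frac n2+o(n)$. The existence of a cycle double cover in every bridgeless graph was proved by OpenAI in 2026; see the exposition of Oum \cite{Oum26}, where Conjecture~\ref{conj:B} heads the list of remaining problems. That conjecture is known for special classes, such as $4$-connected planar graphs \cite{S93}.

\subsection{Coverings by cycles}
Sharp bounds are known if edges may be covered more often than required. Pyber \cite{P85} proved that the edges of every $n$-vertex graph can be covered by $n-1$ cycles and edges. Fan proved the following two results, which had been conjectured by Bondy and by Chung, respectively.

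\begin{thm}[Fan \cite{F02,F03}]\label{thm:Fan}
The edges of a $2$-connected graph on $n$ vertices can be covered by at most $\frac{2n-1}{3}$ cycles. The edges of an Eulerian graph on $n$ vertices can be covered by at most $\frac{n-1}{2}$ cycles.
\end{thm}

The second statement is the covering relaxation of Conjecture~\ref{conj:H}. For the covering relaxation of Conjecture~\ref{conj:B}, applying the first statement twice gives about $\frac{4n}{3}$ cycles.

\begin{prob}\label{prob:cover}
Does every bridgeless graph on $n$ vertices have a family of at most $n-1$ cycles that covers each edge at least twice?
\end{prob}

\subsection{Weighted graphs and sums of cycles}
Another relaxation keeps the cover exact and allows fractional multiplicities. Let $G$ be a multigraph. A vector $x\in\mathbb{R}_{\geq0}^{E(G)}$ is \emph{admissible} if $2x(e)\leq x(D)$ for every cut $D$ and every $e\in D$. A \emph{fractional cycle decomposition} of $x$ is an expression $x=\sum_C\lambda_C\chi_C$, where $C$ ranges over the cycles of $G$, $\chi_C$ is the incidence vector of $E(C)$, and $\lambda_C\geq0$. Its \emph{size} is $\sum_C\lambda_C$.

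\begin{thm}[Seymour \cite{S79}]\label{thm:Seymour}
A vector $x\in\mathbb{R}_{\geq0}^{E(G)}$ has a fractional cycle decomposition if and only if it is admissible.
\end{thm}

A fractional cycle decomposition of $G$ is one of the all-ones vector $\mathbf 1$, which is admissible exactly when $G$ is bridgeless. The linear programming relaxation of Conjecture~\ref{conj:B} is the following problem. Its restriction to Eulerian graphs is the relaxation of Conjecture~\ref{conj:H}.

\begin{prob}\label{prob:frac}
Does every bridgeless graph on $n$ vertices have a fractional cycle decomposition of size at most $\frac{n-1}{2}$?
\end{prob}

The closest earlier result is a weighted form of the Erd\H{o}s--Gallai theorem on long cycles \cite{EG59}. Following Bondy \cite{B89}, a \emph{tritree} is a spanning tree all of whose fundamental cycles are triangles, and a \emph{trigraph} is a graph that has a tritree.

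\begin{thm}[Bondy and Fan \cite{BF91}]\label{thm:BF}
Let $G$ be a $2$-edge-connected graph on $n\geq3$ vertices with nonnegative edge weights $w$ of total weight $w(G)>0$.\\
(i) $G$ has a cycle of weight at least $\frac{2w(G)}{n-1}$.\\
(ii) If no cycle has weight more than $\frac{2w(G)}{n-1}$, then $G$ is a trigraph.
\end{thm}

By duality, part (i) says that cycles of total weight $\frac{n-1}{2}$ can cover every edge with weight \emph{at least} $1$. The surplus on an edge cannot simply be discarded, because a cycle with an edge removed is no longer a cycle. Problem~\ref{prob:frac} is equivalent to the extension of (i) to weights of both signs.

We answer both problems affirmatively. To our knowledge, neither answer was known.

\subsection{Terminology and notation}
Graphs are finite and simple. A \emph{multigraph} may have parallel edges but no loops, and two parallel edges form a cycle of length $2$. For $S\subseteq V(G)$, the \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$, and $\delta(v)=\delta(\{v\})$. The multigraph $G/S$ is obtained by identifying the vertices of $S$ and deleting the resulting loops. For a vector $x$ on $E(G)$ and a subgraph or edge set $F$, we write $x(F)$ for the sum of $x$ over the edges of $F$. Restrictions of $x$ are also denoted by $x$.

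In a simple graph, the \emph{digon} on an edge $ab$ is the closed walk $aba$, which uses $ab$ twice. A \emph{weak cycle} is a cycle or a digon. A \emph{$2$-covering} is a family of weak cycles, with repetitions allowed, that uses every edge at least twice.

\subsection{Outline}
Section~\ref{sec:contrib} states the main theorems. Section~\ref{sec:tri} treats trigraphs, which show that the bounds are sharp, and Section~\ref{sec:impl} derives the consequences. The main theorems are proved in Section~\ref{sec:proofs}. We end with some open questions.

\section{Our contributions}\label{sec:contrib}
Our first tool is an operation of Kelmans \cite{K81}. Fan \cite{F02} applied it to covering problems under the name \emph{edge switching}.

\begin{definition}
Let $uv$ be an edge of a graph $G$. The \emph{Kelmans operation} from $u$ to $v$ replaces the edge $ua$ by $va$ for every $a\in N(u)\setminus N[v]$. The resulting graph is denoted by $G[u\to v]$.
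\end{definition}

We show that a $2$-covering of $G[u\to v]$ can be turned into one of $G$ with the same number of members. This leads to the answer to Problem~\ref{prob:cover}.

\begin{thm}\label{thm:cover}
Every bridgeless graph on $n$ vertices has a family of at most $n-1$ cycles that covers each edge at least twice.
\end{thm}

For Problem~\ref{prob:frac} we remove small multiples of cycles and contract parts of the graph. We therefore need a quantity that takes the place of $n-1$ for an arbitrary admissible vector on a multigraph.

\begin{definition}
Let $x$ be an admissible vector on a multigraph $G$.\\
(i) $\rho(G,x)$ is the minimum size of a fractional cycle decomposition of $x$. For bridgeless $G$ we put $\rho(G)=\rho(G,\mathbf 1)$.\\
(ii) $x[a,b]$ is the total weight of the edges joining $a$ and $b$, and is $0$ if there are none. For a tree $T$ on $V(G)$, not necessarily a subgraph of $G$, let $x[T]=\sum_{ab\in E(T)}x[a,b]$. The maximum of $x[T]$ over all such trees is denoted by $\tau(G,x)$.
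\end{definition}

The next theorem is a quantitative form of Theorem~\ref{thm:Seymour}.

\begin{thm}\label{thm:tree}
For every multigraph $G$ and every admissible vector $x$ on $G$, we have $\rho(G,x)\leq\frac12\tau(G,x)$.
\end{thm}

For a simple graph $\tau(G,\mathbf 1)\leq n-1$, so Theorem~\ref{thm:tree} contains the answer to Problem~\ref{prob:frac}.

\begin{thm}\label{thm:frac}
Every bridgeless graph $G$ on $n$ vertices satisfies $\rho(G)\leq\frac{n-1}{2}$.
\end{thm}

The proofs, given in Section~\ref{sec:proofs}, do not use Theorem~\ref{thm:BF}. We shall often use the following consequence of linear programming duality. For admissible $x$,
\begin{equation}\label{eq:dual}
2\rho(G,x)=\max\{w\cdot x:\ w\in\mathbb{R}^{E(G)},\ w(C)\leq2\text{ for every cycle }C\}.
\end{equation}

\section{On trigraphs}\label{sec:tri}
We start with a theorem of Li on perfect path double covers. A path of length zero is allowed, and its vertex counts twice as an end.

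\begin{lem}[Li \cite{L90}]\label{lem:Li}
Every graph on $m$ vertices has a family of $m$ paths such that each edge lies on exactly two of them and each vertex occurs exactly twice as an end.
\end{lem}

The two remaining results of this section go back to Bondy \cite{B89,B90}, given Lemma~\ref{lem:Li}. We include the short proofs.

\begin{lem}\label{lem:universal}
Let $G$ be a graph on $n\geq2$ vertices with a vertex $v$ of degree $n-1$. Then $G$ has a family of $n-1$ weak cycles that uses every edge exactly twice, and in which every digon is on a bridge.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:Li} to $G-v$. Suppose that one of the paths is a single vertex $a$ that is not isolated in $G-v$. Then $a$ is an inner vertex of another path of the family. We split that path at $a$ and discard the trivial one. So we may assume that trivial paths occur only at isolated vertices of $G-v$. Now join both ends of each path to $v$.
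\end{proof}

\begin{thm}\label{thm:tri}
Let $G$ be a graph on $n\geq2$ vertices with a tritree $T$.\\
(i) Every cycle of $G$ contains at most two edges of $T$.\\
(ii) $G$ has a family of $n-1$ weak cycles that uses every edge exactly twice, and in which every digon is on a bridge. In particular, Conjecture~\ref{conj:B} holds for trigraphs.
\end{thm}
\begin{proof}
We use induction on $n$. If $T$ is a star, then (i) is clear and (ii) is Lemma~\ref{lem:universal}. Otherwise $T$ has an edge $uv$ joining two non-leaves. Let $V_u\ni u$ and $V_v\ni v$ be the vertex sets of the components of $T-uv$, and put $G_1=G[V_u\cup\{v\}]$ and $G_2=G[V_v\cup\{u\}]$. Adjacent vertices of $G$ are at distance at most $2$ in $T$, so $G=G_1\cup G_2$. Each $G_i$ has fewer than $n$ vertices, and $T\cap G_i$ is a tritree of it.

Let $C$ be a cycle contained in neither $G_1$ nor $G_2$. Then $C=P_1\cup P_2$, where $P_i$ is a $(u,v)$-path in $G_i$ of length at least $2$. The cycle $P_i+uv$ has at most two edges of $T$, so $P_i$ has at most one. This proves (i). The same description of $C$ shows that a bridge of $G_i$ other than $uv$ is a bridge of $G$, and that $uv$ is a bridge of $G$ if it is a bridge of both $G_1$ and $G_2$.

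For (ii), take the families for $G_1$ and $G_2$, which have $n$ members in total. From each family choose a member that uses $uv$, delete one use of $uv$ from it, and join the two resulting $(u,v)$-paths. This gives a cycle, unless both members were digons, in which case it gives a digon on the bridge $uv$. No other digon on $uv$ remains. We now have $n-1$ members, and every edge is used exactly twice.
\end{proof}

Let $G$ be a bridgeless trigraph. Counting the edges of a tritree and using (i), we get $\rho(G)\geq\frac{n-1}{2}$, and we see that at least $n-1$ cycles are needed to cover each edge twice. Hence Theorems~\ref{thm:cover}, \ref{thm:tree} and \ref{thm:frac} are sharp for every $n\geq3$.

\section{Implications}\label{sec:impl}
Throughout this section we assume the theorems of Section~\ref{sec:contrib}.

\subsection{Heavy cycles under weights of both signs}
\begin{thm}\label{thm:signed}
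Let $G$ be a $2$-edge-connected graph on $n\geq3$ vertices, and let $w\in\mathbb{R}^{E(G)}$ satisfy $w(G)\geq0$. Then $G$ has a cycle $C$ with $w(C)\geq\frac{2w(G)}{n-1}$.
\end{thm}
\begin{proof}
Let $\mathbf 1=\sum_C\lambda_C\chi_C$ have size $\rho(G)$. Then $w(G)=\sum_C\lambda_Cw(C)$, so some cycle has weight at least $w(G)/\rho(G)$. Apply Theorem~\ref{thm:frac}.
\end{proof}

\subsection{The extremal graphs}
\begin{thm}\label{thm:extremal}
Let $G$ be a bridgeless graph on $n\geq3$ vertices. Then $\rho(G)=\frac{n-1}{2}$ if and only if $G$ is a trigraph.
\end{thm}
\begin{proof}
Trigraphs attain the bound by Section~\ref{sec:tri}. Conversely, let $\rho(G)=\frac{n-1}{2}$. Applying Theorem~\ref{thm:frac} to each component shows that $G$ is connected. By \eqref{eq:dual}, there is a real vector $w$ with $w(G)=n-1$ and $w(C)\leq2$ for every cycle $C$.

Call two edges equivalent if they lie on exactly the same cycles. Averaging $w$ over each equivalence class changes neither $w(G)$ nor the weight of any cycle. So we may assume that the two edges of any cut of size $2$ have equal weights.

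Let $N$ be the set of edges of negative weight, and let $x=\mathbf 1-\frac12\chi_N$. This vector is constant on every cut of size $2$, and its entries lie in $\{\frac12,1\}$, so it is admissible. By \eqref{eq:dual} and Theorem~\ref{thm:tree},
$$
n-1-\tfrac12w(N)=w\cdot x\leq2\rho(G,x)\leq\tau(G,x)\leq n-1.
$$
Hence $N=\emptyset$, and $G$ is a trigraph by Theorem~\ref{thm:BF}(ii).
\end{proof}

\subsection{Bondy's bound for all large multiplicities}
\begin{lem}[Bermond, Jackson and Jaeger \cite{BJJ83}; Fan \cite{F92}]\label{lem:46}
Every bridgeless graph has a cycle $4$-cover and a cycle $6$-cover.
\end{lem}

\begin{thm}\label{thm:large}
For every bridgeless graph $G$ on $n\geq 3$ vertices there is an integer $k_0$ such that, for every $k\geq k_0$, $G$ has a cycle $2k$-cover with at most $k(n-1)$ cycles.
\end{thm}
\begin{proof}
If $G$ is a trigraph, take $k$ copies of the family in Theorem~\ref{thm:tri}(ii). Otherwise $\rho(G)<\frac{n-1}{2}$ by Theorem~\ref{thm:extremal}. The linear program defining $\rho(G)$ has a rational optimal solution $\lambda$. Choose a positive integer $q$ such that every $q\lambda_C$ is an integer. Taking $2q\lambda_C$ copies of each cycle $C$ gives a cycle $2q$-cover with at most $q(n-1)-1$ cycles.

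For $k\geq2$, write $k=jq+r$ with $2\leq r\leq q+1$. By Lemma~\ref{lem:46}, $G$ has a cycle $2r$-cover, and it has at most $(q+1)|E(G)|$ cycles. Adding $j$ copies of the $2q$-cover, we obtain a cycle $2k$-cover with at most
$$
jq(n-1)-j+(q+1)|E(G)|
$$
cycles. This is at most $k(n-1)$ once $j\geq(q+1)|E(G)|$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}
We prepare one group of lemmas for Theorem~\ref{thm:cover} and another for Theorem~\ref{thm:tree}.

\subsection{The Kelmans operation and related lemmas}
The idea of carrying a covering back through an edge switching is due to Fan \cite{F02}, and it is related to the construction of Lov\'asz \cite{L68}. We need a version that preserves multiplicity two.

\begin{lem}\label{lem:lift}
Let $uv$ be an edge of a graph $G$. If $G'=G[u\to v]$ has a $2$-covering with $r$ members, then so does $G$.
\end{lem}
\begin{proof}
In $G$, let $A=N(u)\setminus N[v]$, $B=N(v)\setminus N[u]$ and $M=N(u)\cap N(v)$. In $G'$ the neighborhood of $u$ is $M\cup\{v\}$, and that of $v$ is $A\cup B\cup M\cup\{u\}$.

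Fix a $2$-covering of $G'$. A \emph{link} is a single use, by one member, of an edge with exactly one end in $\{u,v\}$. That end is the \emph{head} of the link and the other end is its \emph{foot}. If a member has links, then deleting $u$ and $v$ from it leaves one or two paths, possibly trivial, which we call \emph{segments}. Each segment is attached to $\{u,v\}$ by two links. If the member contains both $u$ and $v$, these two links have different heads.

Define an auxiliary multigraph $\Gamma$ whose vertices are the links. For each segment of a member containing both $u$ and $v$, join its two links by a red edge. For each $c\in M$, choose two links on $uc$ and two links on $vc$, and match the former to the latter by two blue edges. Each color class is a matching, and adjacent links have different heads.

A link with foot in $A\cup B$ has head $v$ and meets no blue edge. No component of $\Gamma$ contains two such links. Indeed, a path joining them would alternate in color and would begin and end with a red edge. Its length would be odd, so its ends would have different heads.

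In every component of $\Gamma$ that contains a link with foot in $A$, interchange the heads $u$ and $v$ on all links. Now the links with foot in $A$ have head $u$, and those with foot in $B$ still have head $v$. Thus every link lies on an edge of $G$. Adjacent links still have different heads.

We rebuild the members with their new links. In a member that contained both $u$ and $v$, each segment is still attached once to $u$ and once to $v$, so this member becomes a cycle of $G$. A member that contained exactly one of $u,v$ has one segment. If its two links now have the same head, it becomes a weak cycle of $G$. If not, we add the edge $uv$ and obtain a cycle of $G$. Members without links are unchanged.

No use of $uv$, or of an edge avoiding $\{u,v\}$, has been lost. For $a\in A$, the edge $ua$ receives all former uses of $va$, and for $b\in B$, the edge $vb$ keeps its uses. For $c\in M$, each of the two blue edges supplies one use of $uc$ and one use of $vc$. So the new family is a $2$-covering of $G$.
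\end{proof}

The next fact is standard. It follows by subdividing $e$ and applying the fan version of Menger's theorem to the new vertex and $V(C)$.

\begin{lem}\label{lem:ear}
Let $C$ be a cycle of a $2$-connected multigraph, and let $e$ be an edge not on $C$. Then $e$ lies on a path that has only its two ends in common with $C$.
\end{lem}

\subsection{Tight cuts and related lemmas}
\begin{definition}
Let $x$ be an admissible vector on a multigraph $G$. An edge $e$ of a cut $D$ is \emph{dominant} in $D$ if $2x(e)=x(D)$. A cut is \emph{tight} if it has a dominant edge, and a vertex $v$ is tight if $\delta(v)$ is. A cycle $C$ is \emph{compatible} if, whenever $e$ is dominant in a cut $D$, the set $E(C)\cap D$ is empty or consists of $e$ and one other edge.
\end{definition}

\begin{lem}\label{lem:compatible}
Let $x$ be admissible and positive on every edge.\\
(i) Every cycle with a positive coefficient in a fractional cycle decomposition of $x$ is compatible. In particular, every edge lies on a compatible cycle.\\
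(ii) Let $y$ be a convex combination of incidence vectors of compatible cycles. For all small $\varepsilon>0$, the vector $x-\varepsilon y$ is admissible, and an edge that is dominant in a cut for $x$ remains so for $x-\varepsilon y$.
\end{lem}
\begin{proof}
For a cut $D$ and $e\in D$, consider the linear form $g(x)=x(D)-2x(e)$. A cycle $C$ meets $D$ in an even number of edges. Hence $g(\chi_C)\geq0$, with equality exactly when $E(C)\cap D$ is empty or consists of $e$ and one other edge. Together with Theorem~\ref{thm:Seymour}, this gives (i). For (ii), every such form that vanishes at $x$ also vanishes at $y$, and all other constraints hold strictly at $x$.
\end{proof}

Splitting along a tight cut is a step in Seymour's proof of Theorem~\ref{thm:Seymour}. To control the size of the decomposition in this step, we use a smaller bound than $\tau$.

\begin{definition}
A \emph{rooted triple} $(G,x,z)$ consists of a multigraph $G$ with at least two vertices, an admissible vector $x$, and a vertex $z$ that is tight or isolated. We let $\tau_z(G,x)$ be the maximum of $x[T]$ over all trees $T$ on $V(G)$ in which $z$ is a leaf. Equivalently,
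$$
\tau_z(G,x)=\max_{T'}x[T']+\max_{a\neq z}x[z,a],
$$
where $T'$ ranges over the trees on $V(G)\setminus\{z\}$.
\end{definition}

\begin{lem}\label{lem:split}
Let $(G,x,z)$ be a rooted triple with $x$ positive on every edge, and let $D=\delta(S)$ be a tight cut with $z\notin S$. Let $G_1=G/(V(G)\setminus S)$, with new vertex $z_1$, and let $G_2=G/S$. Then $(G_1,x,z_1)$ and $(G_2,x,z)$ are rooted triples, and
\begin{align}
2\rho(G,x)&\leq2\rho(G_1,x)+2\rho(G_2,x)-x(D),\label{eq:rho}\\
\tau_z(G,x)&\geq\tau_{z_1}(G_1,x)+\tau_z(G_2,x)-x(D).\label{eq:tau}
\end{align}
\end{lem}
\begin{proof}
Every cut of $G_i$ is a cut of $G$, so the restrictions of $x$ are admissible. The edges at $z_1$ form $D$, and the edges at $z$ are the same in $G_2$ as in $G$. So both triples are rooted triples. Let $s$ be the new vertex of $G_2$, and let $e$ be dominant in $D$.

Take decompositions of minimum size in $G_1$ and $G_2$. By Lemma~\ref{lem:compatible}(i), each of their cycles that meets $D$ uses $e$ and exactly one edge $f\in D\setminus\{e\}$. For fixed $f$, these cycles have total coefficient $x(f)$ on each side. If $C_1$ and $C_2$ are such cycles in $G_1$ and $G_2$, with coefficients $\lambda_1$ and $\lambda_2$, then $E(C_1)\cup E(C_2)$ forms a cycle of $G$, and we give it the coefficient $\lambda_1\lambda_2/x(f)$. We keep the cycles that avoid $D$. The result is a decomposition of $x$ in $G$ of size
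$$
\rho(G_1,x)+\rho(G_2,x)-\sum_{f\in D\setminus\{e\}}x(f).
$$
The last sum is $\frac12x(D)$, which proves \eqref{eq:rho}.

Choose $a\in S$ so that the total weight $d$ of the edges of $D$ at $a$ is maximum. Then $\tau_{z_1}(G_1,x)=x[T_1]+d$ for some tree $T_1$ on $S$. Take a tree $T_2$ attaining $\tau_z(G_2,x)$, and rename its vertex $s$ as $a$. When its weight is measured in $G$, only edges of $D$ not incident with $a$ can be lost, so the weight drops by at most $x(D)-d$. Now $T_1\cup T_2$ is a tree on $V(G)$ in which $z$ is a leaf, and its weight is at least $x[T_1]+\tau_z(G_2,x)-x(D)+d$. This proves \eqref{eq:tau}.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:cover}]
The sum of $|V(B)|-1$ over the blocks $B$ of $G$ is at most $n-1$, so we may assume that $G$ is $2$-connected.

Fix a vertex $v$. In a connected graph in which $v$ has degree less than $n-1$, some neighbor $u$ of $v$ has a neighbor outside $N[v]$. The Kelmans operation from $u$ to $v$ then increases the degree of $v$ and keeps the graph connected. After finitely many such operations $v$ has degree $n-1$, and the resulting graph has a $2$-covering with $n-1$ members by Lemma~\ref{lem:universal}. By Lemma~\ref{lem:lift}, so does $G$.

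Choose such a $2$-covering of $G$ with as few digons as possible, and suppose that it has a digon on an edge $e$. Since $G$ has at least $n$ edges, some member $C$ is a cycle. If $e$ lies on $C$, replace the digon by another copy of $C$. Otherwise let $P$ be the path given by Lemma~\ref{lem:ear}, and replace $C$ and the digon by the two cycles of $C\cup P$ that contain $P$. These two cycles use $e$ twice and every edge of $C$ once. In both cases we obtain a $2$-covering with $n-1$ members and fewer digons, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:tree} and \ref{thm:frac}]
We prove that every rooted triple satisfies
\begin{equation}\label{eq:rooted}
2\rho(G,x)\leq\tau_z(G,x).
\end{equation}
Theorem~\ref{thm:tree} follows by adding an isolated vertex $z$, and Theorem~\ref{thm:frac} follows by taking $x=\mathbf 1$.

Suppose that $(G,x_0,z)$ violates \eqref{eq:rooted}, with $|V(G)|+|E(G)|$ as small as possible. Put $R=V(G)\setminus\{z\}$. If $z$ is not isolated, fix an edge $e_0$ that is dominant in $\delta(z)$ for $x_0$, and let $u$ be its end in $R$. If $z$ is isolated, let $u$ be any vertex of $R$.

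Let $K$ be the closed cone of admissible vectors for which $e_0$ is dominant in $\delta(z)$. When $z$ is isolated, let $K$ consist of all admissible vectors. Let $\mathcal T$ be the set of trees on $V(G)$ in which $z$ is a leaf adjacent to $u$. For $x\in K$ we have $x[z,u]\geq\frac12x(\delta(z))$, and hence
\begin{equation}\label{eq:T}
\tau_z(G,x)=\max_{T\in\mathcal T}x[T].
\end{equation}

By \eqref{eq:dual}, there is a vector $w$ such that $w(C)\leq2$ for every cycle $C$ and $\gamma:=w\cdot x_0-\tau_z(G,x_0)>0$. The set
$$
X=\{x\in K:\ w\cdot x-\tau_z(G,x)\geq\gamma\}
$$
is nonempty and closed, and its vectors are nonnegative. So we can choose $x\in X$ with $x(E(G))$ minimum. By \eqref{eq:dual} again, $(G,x,z)$ violates \eqref{eq:rooted}. Deleting an edge of weight zero would give a smaller counterexample, so $x$ is positive on every edge. From now on, the words tight, dominant and compatible refer to $x$. A tree $T\in\mathcal T$ is \emph{optimal} if it attains the maximum in \eqref{eq:T}.

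\begin{claim}\label{cl:size}
$|R|\geq3$.
\end{claim}
\begin{proof}
Suppose that $|R|\leq2$. Then $\mathcal T$ consists of a single path $T$. A compatible cycle is a triangle or has length $2$, and it contains $e_0$ if it passes through $z$. In each case it has exactly two edges whose ends are adjacent in $T$. By Lemma~\ref{lem:compatible}(i), $2\rho(G,x)=x[T]$, a contradiction.
\end{proof}

Let $G_0=G-z$ if $z$ is isolated, and let $G_0=G$ otherwise.

\begin{claim}\label{cl:conn}
$G_0$ is $2$-connected.
\end{claim}
\begin{proof}
Suppose not, and consider the blocks of $G_0$ that have edges. Every cycle lies in one of them. So the restriction of $x$ to each block is admissible, and $\rho$ is additive over the blocks. If $z$ is not isolated, then every edge at $z$ lies on a cycle through $e_0$ by Lemma~\ref{lem:compatible}(i), so $z$ belongs to only one block. We use $z$ as the root of that block, and give every other block a new isolated root.

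Each of these rooted triples is smaller than $(G,x,z)$, so it satisfies \eqref{eq:rooted}. Thus each block $B$ has a tree $T_B$ on $V(B)$ with $2\rho(B,x)\leq x[T_B]$, in which $z$ is a leaf if $z\in V(B)$. The union of these trees is a forest, and it extends to a tree on $V(G)$ in which $z$ is a leaf. Hence $2\rho(G,x)\leq\tau_z(G,x)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:cuts}
If $S\subseteq R$ and $2\leq|S|\leq|R|-1$, then $\delta(S)$ is not tight. Consequently, there is no tight cut if $z$ is isolated, and otherwise every tight cut has the form $\delta(v)$ with $v\in V(G)$.
\end{claim}
\begin{proof}
If $\delta(S)$ is tight, then both multigraphs in Lemma~\ref{lem:split} are smaller than $G$, so both triples satisfy \eqref{eq:rooted}. By \eqref{eq:rho} and \eqref{eq:tau}, so does $(G,x,z)$, a contradiction.

Every tight cut is $\delta(S)$ for some nonempty $S\subseteq R$, and we have shown that $|S|=1$ or $S=R$. Note that $\delta(R)=\delta(z)$. If $z$ is isolated, then $\delta(R)$ is empty, and for $|S|=1$ the cut $\delta(S)=\delta(R\setminus S)$ is excluded because $|R|\geq3$.
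\end{proof}

For every tight vertex $v$, fix a dominant edge $e_v$ of $\delta(v)$, with $e_z=e_0$ if $z$ is not isolated. Let $F$ be the set of these edges. If $\delta(v)$ has two dominant edges, then they are its only edges. So, by Claim~\ref{cl:cuts}, a cycle is compatible if and only if it contains $e_v$ for every tight vertex $v$ that it passes through.

\begin{claim}\label{cl:forced}
The ends of every edge of $F$ are adjacent in every optimal tree.
\end{claim}
\begin{proof}
Let $e_v$ join the tight vertex $v$ to $v'$. The claim is clear if $\{v,v'\}=\{z,u\}$, so assume otherwise. In particular $v\neq z$.

Suppose that $v'=z$, so that $v\neq u$. A compatible cycle through $v$ contains $e_v$, and hence also $z$ and $e_0$. Therefore every compatible cycle meeting $\{z,v\}$ has exactly two edges in $\delta(\{z,v\})$, one of which is $e_0$. By Lemma~\ref{lem:compatible}(i), this cut has weight $2x(e_0)$. Since it equals $\delta(R\setminus\{v\})$, this contradicts Claim~\ref{cl:cuts}.

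Hence $v,v'\in R$. Suppose that they are not adjacent in an optimal tree $T$, and let $v''$ be the vertex following $v$ on the $(v,v')$-path of $T$. Then $v''\notin\{v',z\}$ and $T-vv''+vv'\in\mathcal T$. As $T$ is optimal,
$$
x[v,v'']\geq x[v,v']\geq x(e_v)=\tfrac12x(\delta(v)).
$$
So all edges at $v$ other than $e_v$ end at $v''$, and their total weight is $h:=x(e_v)$.

Obtain $(G^*,x^*)$ by deleting $v$ and adding a new edge $f$ of weight $h$ between $v'$ and $v''$. A compatible cycle through $v$ passes from $v'$ to $v''$, so a decomposition of $x$ yields one of $x^*$. Thus $x^*$ is admissible. The edges at $z$ are unchanged, so $(G^*,x^*,z)$ is a smaller rooted triple. Conversely, a decomposition of $x^*$ yields one of $x$ of the same size: replace $f$ by $e_v$ and an edge from $v$ to $v''$, dividing the coefficients among these parallel edges in proportion to their weights.

Finally, take a tree attaining $\tau_z(G^*,x^*)$ and attach $v$ to $v'$. Measured in $G$, this tree loses at most $h$ from the deletion of $f$ and gains $h$ from $e_v$. Therefore
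$$
2\rho(G,x)\leq2\rho(G^*,x^*)\leq\tau_z(G^*,x^*)\leq\tau_z(G,x),
$$
a contradiction.
\end{proof}

\begin{claim}\label{cl:two}
If $|F|\geq2$, then some compatible cycle contains two edges of $F$.
\end{claim}
\begin{proof}
Suppose not. Call a vertex $v$ of a cycle \emph{bad} if $v$ is tight and the cycle avoids $e_v$. By Claim~\ref{cl:conn}, some cycle contains at least two edges of $F$. Choose such a cycle $C$ with the fewest bad vertices. It is not compatible, so it has a bad vertex $v$.

Let $f$ be an edge of $C$ joining $v$ to a vertex $a$. By Lemma~\ref{lem:compatible}(i), $f$ lies on a compatible cycle $Q$. Then $Q$ contains $e_v$, and by assumption it contains no other edge of $F$. So $e_b=e_v$ for every tight vertex $b$ of $Q$.

Follow $Q$ from $v$, starting along $e_v$, until the first vertex $c\neq v$ of $C$ is reached. Such a vertex exists because $a\in V(Q)$. Call the resulting path $P$. One of the two $(v,c)$-paths in $C$ contains an edge of $F$, and this edge is not $e_v$. Together with $P$, that path forms a cycle $C'$ with at least two edges of $F$.

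No vertex of $P$ is bad on $C'$, since $C'$ contains $e_v$. Every other vertex of $C'$ has the same two edges on $C'$ as on $C$. So $C'$ has fewer bad vertices than $C$, a contradiction.
\end{proof}

\begin{claim}\label{cl:heavy}
Let $T$ be a random optimal tree, with any distribution, and for each edge $e$ let $p(e)$ be the probability that the ends of $e$ are adjacent in $T$. Then some compatible cycle $C$ satisfies $p(C)\geq2$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:forced}, $p(e)=1$ for all $e\in F$. So the case $|F|\geq2$ follows from Claim~\ref{cl:two}, and we assume that $|F|\leq1$.

Let $H$ be the simple graph obtained from $G_0$ by keeping one edge of each parallel class, and let $m=|V(H)|$. The multigraph $G-z$ is connected and $x$ is positive. Hence every optimal tree, restricted to $V(H)$, is a spanning tree of $H$, and $p(H)=m-1$. As $H$ is $2$-connected, Theorem~\ref{thm:cover} gives at most $m-1$ cycles whose $p$-weights sum to at least $2(m-1)$. One of them, say $C_0$, has $p(C_0)\geq2$.

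If $F=\emptyset$, then $C_0$ is compatible. Otherwise $F=\{e_0\}$, and every cycle through $e_0$ is compatible. We are done if $C_0$ contains $e_0$. If it does not, let $P$ be the path through $e_0$ given by Lemma~\ref{lem:ear}. The ends of $P$ divide $C_0$ into two paths, one of which has $p$-weight at least $1$. Together with $P$, it forms a cycle through $e_0$ of $p$-weight at least $1+p(e_0)=2$.
\end{proof}

To finish, consider the matrix whose rows are the compatible cycles $C$, whose columns are the optimal trees $T$, and whose entry is the number of edges of $C$ with ends adjacent in $T$. Claim~\ref{cl:heavy} says that every convex combination of its columns has an entry at least $2$. By the minimax theorem, some convex combination of its rows has all entries at least $2$. In other words, there is a convex combination $y$ of incidence vectors of compatible cycles such that $y[T]\geq2$ for every optimal tree $T$.

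Let $x'=x-\varepsilon y$ with $\varepsilon>0$ small. By Lemma~\ref{lem:compatible}(ii), $x'\in K$. For an optimal tree $T$ we have $x'[T]\leq\tau_z(G,x)-2\varepsilon$. The same holds for the finitely many other trees of $\mathcal T$ when $\varepsilon$ is small, since for them $x'[T]\leq x[T]<\tau_z(G,x)$. By \eqref{eq:T},
$$
\tau_z(G,x')\leq\tau_z(G,x)-2\varepsilon.
$$
On the other hand $w\cdot y\leq2$, so $w\cdot x'\geq w\cdot x-2\varepsilon$. Hence $x'\in X$. Since $x'(E(G))<x(E(G))$, this contradicts the choice of $x$, and \eqref{eq:rooted} follows.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item Conjectures~\ref{conj:H} and \ref{conj:B} themselves remain open. Our results show that Bondy's bound holds if either exactness or integrality is dropped. The proof of Theorem~\ref{thm:tree} does not control denominators, and $k_0$ in Theorem~\ref{thm:large} depends on $G$. The following problem lies between Theorem~\ref{thm:frac} and Conjecture~\ref{conj:B}.
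\begin{prob}
Is there a fixed integer $k$ such that every bridgeless graph on $n$ vertices has a cycle $2k$-cover with at most $k(n-1)$ cycles?
\end{prob}
\item Theorem~\ref{thm:extremal} gives no explicit gap. We do not know whether $\rho(G)\leq\frac{n-2}{2}$ for every bridgeless graph $G$ that is not a trigraph. The graph $K_{2,n-2}$ shows that this would be best possible.
\item Theorem~\ref{thm:tree} suggests a multigraph form of Conjecture~\ref{conj:H}. Can every Eulerian multigraph $G$ be decomposed into at most $\frac12\tau(G,\mathbf 1)$ cycles?
\end{enumerate}

\end{document}
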